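\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\oB}{\overline{\mathbb B}}
\newcommand{\Sp}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathfrak X}
\newcommand{\hV}{\widehat V}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Testing sets for the unit ball]{Testing sets for the unit ball: sharp density and sharp regularity}
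\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the sets $V\subset\PP^n$, of any cardinality, such that the complex lines meeting $V$ test holomorphic extendibility from the sphere to the ball, for continuous, smooth and Gevrey functions. We also find all the points to which extendibility along lines propagates from $V$. A subset of a line tangent to $\Sp^3$ at $p$ tests continuous functions if and only if the number of its points at distance greater than $\varepsilon$ from $p$ is not $O(\varepsilon^{-2})$. Otherwise, if it has at least two points, extendibility propagates to $p$ and nowhere else, and the set tests the Gevrey class $G^s$ exactly for $s\le2$. This is the sharp form of a theorem of Baracco and Pinton.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

By Hartogs' theorem, holomorphy in a domain can be recognized on complex lines. There is a boundary counterpart: a continuous function on the sphere which extends holomorphically into every linear slice of the ball extends to the ball \cite{AV,St}. Far fewer lines suffice, and one would like to know which families do. We answer this question for all families that are unions of pencils.

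Let $n\ge2$, let $\B\subset\C^n$ be the unit ball and $\Sp$ its boundary, and let $A\subset C(\Sp)$ be the algebra of boundary values of functions holomorphic in $\B$ and continuous on $\oB$. We embed $\C^n$ in $\PP^n$ by $z\mapsto[1:z]$. Lines and subspaces are complex, and points outside $\oB$ are called \emph{exterior}.

\begin{definition}
For $V\subset\PP^n$ let $\E(V)$ be the set of $f\in C(\Sp)$ which extend holomorphically to the disc $L\cap\B$ for every line $L$ that meets $V$ and $\B$. We call $V$ \emph{testing} for a class of functions if every $f\in\E(V)$ in that class belongs to $A$. When no class is named, it is $C(\Sp)$. The \emph{hull} of $V$ is
$$\hV=\{c\in\PP^n:\ \E(V)\subset\E(c)\}.$$
\end{definition}

We write $G^s$, $s\ge1$, for the Gevrey class, defined by local bounds $|\p^\beta f|\le C^{|\beta|+1}|\beta|!^s$ in real analytic charts. Thus $G^1$ is the class of real analytic functions.

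Two interior points are testing for real analytic functions \cite{A11} and for smooth ones \cite{G12bis}. One boundary point is testing for real analytic functions \cite{B12}. For continuous functions on $\Sp^3$, triples of points are treated in \cite{B13,G12}, and a germ of a generic manifold is testing in general domains \cite{KM08}. See \cite{BF19,KM} for further results.

Our starting point is the theorem of Baracco and Pinton \cite{BP}: if $n=2$ and the line joining $a$ and $b$ is tangent to $\Sp$ at $p$, then $p$ lies in the hull of $\{a,b\}$. They also show that finitely many points of a tangent line are not testing for smooth functions, although two are testing for real analytic ones \cite{BP18}. This raises three questions. Does the hull contain other points? How many points of the tangent line make a testing set? At which regularity does the answer change? Infinitely many points need not be enough.

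\begin{example}
Let $\sigma$ be the Weierstrass function of the lattice $\mathbb Z[i]$ and put $\zeta=z_1/(1-z_2)$. By the proof of Proposition \ref{construct},
$$f=\bar\zeta\,\sigma(\zeta)\exp\Big(-\frac\pi2\,\frac{1+z_2}{1-z_2}-\frac1{\sqrt{1-z_2}}\Big)$$
is smooth on $\Sp^3$ and extends along all lines through the points $(1/\bar\omega,1)$, $0\ne\omega\in\mathbb Z[i]$. It is not in $A$.
\end{example}

The answers are expressed through polarity. On $\C^{n+1}$ consider the form $[Z,Y]=\sum_{j\ge1}Z_j\bar Y_j-Z_0\bar Y_0$, and denote by $\perp$ the resulting orthogonality in $\PP^n$. The polar hyperplane $a^\perp$ of $a=[a_0:\dots:a_n]$ has the equation $\ell_a(z):=[(1,z),a]=0$. It meets $\B$ exactly when $a$ is exterior, and it is the tangent hyperplane at $a$ when $a\in\Sp$.

\begin{definition}
An \emph{axis} is either a proper subspace of $\PP^n$ which meets $\B$ (possibly a point) or a point of $\Sp$. A set $V$ \emph{splits} along the axis $\Pi$ if $V\subset\Pi\cup\Pi^\perp$. We denote by $\X(V)$ the space of bounded holomorphic vector fields on $\B$ which are tangent to $a^\perp\cap\B$ for every $a\in V$.
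\end{definition}

\begin{theorem}\label{main}
A set $V\subset\PP^n$ fails to be testing if and only if
\begin{enumerate}
\item[(i)] $V$ splits along some axis, and
\item[(ii)] $\X(V)$ contains two fields which are linearly independent at some point.
\end{enumerate}
\end{theorem}

For finite sets (ii) always holds, because of the fields $\prod_a\ell_a\,\p_{z_j}$. Our concern is with infinite sets, for which (ii) is a density condition. It is explicit in the following situation. Call a set $T$ \emph{thin} if
$$\#\{a\in T:\ |a|>1+\delta\}=O(1/\delta)\qquad(\delta\to0),$$
where $|a|=\infty$ for points at infinity.

\begin{theorem}\label{density}
Let $V$ lie in a hyperplane which does not meet $\B$. Then $V$ fails to be testing if and only if it is covered by a thin set and finitely many subspaces whose dimensions add up to at most $n-2$.
\end{theorem}

To describe the hull we attach to $V$ a subspace $K$, its \emph{core}.
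\begin{itemize}
\item If the span of $V$ misses $\oB$, then $K$ is the pole of the span when the span is a hyperplane, and $K=\emptyset$ otherwise.
\item If the span meets $\oB$ only at a point $p\in\Sp$, then $K=\{p\}$.
\item If the span meets $\B$, join two points of $V$ when they are not orthogonal. The spans of the connected components of this graph are mutually orthogonal, so exactly one of them meets $\B$. That one is $K$.
\end{itemize}

\begin{theorem}\label{hull}
Suppose that $V$ is not testing. Then $\hV\cap\oB=K\cap\oB$, and $\hV\subset K\cup K^\perp$ if $K\neq\emptyset$. An exterior point $c$ lies in $\hV$ if and only if $c^\perp=K$ or every field in $\X(V)$ is tangent to $c^\perp$.
\end{theorem}

\begin{theorem}\label{regularity}
Suppose that $V$ is not testing. Then it is not testing for $C^r$ for any finite $r$. Moreover:
\begin{enumerate}
\item[(a)] if $K$ is empty or a point of $\B$, then $V$ is not testing for real analytic functions;
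\item[(b)] if $K$ is a point of $\Sp$, then $V$ is testing for $G^s$ if and only if $s\le2$;
\item[(c)] if $\dim K\ge1$, then $V$ is testing for $C^\infty$.
\end{enumerate}
\end{theorem}

In dimension two we obtain the answer to the three questions, and a complete list.

\begin{corollary}\label{tangentline}
Let $n=2$ and let $V$ be a subset, with at least two points, of the line tangent to $\Sp$ at $p$. Then $V$ is testing if and only if
$$\limsup_{\varepsilon\to0}\ \varepsilon^2\,\#\{a\in V:\ |a-p|>\varepsilon\}=\infty .$$
Otherwise $\hV=V\cup\{p\}$, and $V$ is testing for $G^s$ exactly when $s\le2$.
\end{corollary}

\begin{corollary}\label{plane}
A set $V\subset\PP^2$ fails to be testing if and only if $V\subset L\cup L^\perp$ for a line $L$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $L$ misses $\oB$ and $V$ is finite;
\item[(b)] $L$ is tangent to $\Sp$ and $V$ is thin;
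\item[(c)] after an automorphism $L=\{z_2=0\}$, and there is a holomorphic $g\not\equiv0$ on the unit disc $\D$, with $|g(\tau)|\le C(1-|\tau|)^{-N}$ for some $C,N$, such that $g(1/\bar t)=0$ whenever $(t,0)\in V$ and $1<|t|\le\infty$.
\end{enumerate}
\end{corollary}

The zero sets in (c) were described geometrically by Korenblum \cite{Ko}. When $\dim K\ge2$ we do not reduce (ii) to a metric condition; see Remark \ref{conic}.

The main step is a correspondence between $\E(V)$ and $\X(V)$, established in Section \ref{S2}. The averaging over automorphisms used there comes from \cite{A11,G12bis,BP}, and integrals like \eqref{field}, with the Bochner--Martinelli kernel, occur in the work of Kytmanov and Myslivets \cite{KM}. In Section \ref{S3} we propagate extendibility to the core, using the theorems of Globevnik. Theorems \ref{main} and \ref{hull} are proved in Section \ref{S4}, Theorem \ref{density} in Section \ref{S5}, and the remaining statements in Section \ref{S6}.

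\section{Reduction to a problem on vector fields}\label{S2}

The space $\E(V)$ is a closed algebra containing $A$. It is defined by the vanishing of moments on circles, and it follows that $\hV$ is closed. The automorphisms of $\B$ are projective maps which preserve $\perp$ and are holomorphic near $\oB$. Hence all the notions above, apart from thinness, are visibly invariant under them. We write $\varphi_z$ for the involution exchanging $0$ and $z\in\B$, and $\langle\cdot,\cdot\rangle$ for the Hermitian product of $\C^n$.

\subsection{Coordinates adapted to an axis}

If the axis meets $\B$, we may take
$$\Pi=\{z''=0\},\qquad z=(z',z'')\in\C^k\times\C^{n-k},\quad 0\le k<n,$$
so that $\Pi^\perp=\{Z_0=0,\ Z'=0\}$. Put $v_\Pi=\sum_{j>k}z_j\p_{z_j}$.

The rotations $\rho_\theta(z)=(z',e^{i\theta}z'')$ fix every point of $\Pi\cup\Pi^\perp$. A function has \emph{weight} $m$ if $f\circ\rho_\theta=e^{im\theta}f$, and $f_m$ denotes the Fourier component of weight $m$ of $f$. For $a\in\Pi\cup\Pi^\perp$, Fej\'er's theorem shows that $f\in\E(a)$ if and only if all $f_m\in\E(a)$. In the same way, a bounded holomorphic field has bounded Fourier components, whose coefficients are polynomials in $z''$, and it is tangent to $a^\perp$ if and only if they all are.

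We also note that if $a\in\Pi\cup\Pi^\perp$, and $b$ and $Z=b+ta$ are null vectors, then
\begin{equation}\label{const}
|Z''|=|b''|.
\end{equation}
This is clear for $a\in\Pi$. For $a\in\Pi^\perp$ it follows from $|Z''|^2=|Z_0|^2-|Z'|^2$.

If the axis is a point of $\Sp$, we take it to be $p=(0,\dots,0,1)$ and put $v_\Pi=\sum(z_j-p_j)\p_{z_j}$. In the projective coordinates
$$\zeta=\frac{(z_1,\dots,z_{n-1})}{1-z_n},\qquad w=i\,\frac{1+z_n}{1-z_n}$$
the ball is $\{\Im w>|\zeta|^2\}$, and the lines through $p$ which meet it are $\zeta=\mathrm{const}$. For $a=[a_0:a':a_0]\in p^\perp$ we have
$$\ell_a=(1-z_n)\,l_a(\zeta),\qquad l_a(\zeta)=\langle\zeta,a'\rangle-\bar a_0 .$$
Thus $p^\perp$ is identified antilinearly with the projective space of affine functions of $\zeta$, and $p$ corresponds to the constants. For $a\ne p$ set $H_a=\{l_a=0\}\subset\C^{n-1}$ and normalize $|a'|=1$. The line through $a$ and a point $(\zeta,w)\in\Sp\setminus a^\perp$ is parametrized by
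\begin{equation}\label{rot}
R_\tau(\zeta,w)=(\zeta,w)+(\tau-1)\,l_a(\zeta)\,(a',2ia_0).
\end{equation}
Along it $l_a\circ R_\tau=\tau l_a$, and $\Im w-|\zeta|^2$ takes the value $(1-|\tau|^2)|l_a(\zeta)|^2$. So the disc is $|\tau|<1$.

For both kinds of axis, $v_\Pi\in\X(\Pi\cup\Pi^\perp)$. Let $\mathcal G$ be the ring of entire functions with $|g(\zeta)|\le Ce^{C|\zeta|^2}$ for some $C$.

\begin{lemma}\label{fourier}
To a bounded holomorphic field $v$ on $\B$ one can attach fields $u_\mu$ on $\C^{n-1}$, $\mu\in\R$, with coefficients in $\mathcal G$, with the following properties. For $a\in p^\perp\setminus\{p\}$, $v$ is tangent to $a^\perp$ if and only if all $u_\mu$ are tangent to $H_a$. Also, $v$ is everywhere parallel to $v_\Pi$ if and only if all $u_\mu$ vanish.

Conversely, if $u$ is entire and $|u|\le Ce^{\mu|\zeta|^2}$ with $\mu>0$, then $e^{i\mu w}\sum u_j\p_{\zeta_j}$ is a bounded field on $\B$. It is tangent to $a^\perp$ if and only if $u$ is tangent to $H_a$.
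\end{lemma}

\begin{proof}
The vector $v\zeta=(v\zeta_1,\dots,v\zeta_{n-1})$ is $O(|1-z_n|^{-2})=O(|w+i|^2)$. Put
$$u_\mu(\zeta)=\int_{\Im w=y}(v\zeta)(\zeta,w)\,(w+i)^{-4}e^{-i\mu w}\,dw,\qquad y>|\zeta|^2 .$$
By Cauchy's theorem this does not depend on $y$. So $u_\mu$ is entire and $|u_\mu|\le Ce^{|\mu||\zeta|^2}$. Now $v$ is tangent to $a^\perp$ if and only if $\langle v\zeta,a'\rangle=0$ for $\zeta\in H_a$, and parallel to $v_\Pi$ if and only if $v\zeta=0$. Injectivity of the Fourier transform gives both equivalences. The converse follows from $\p_{\zeta_j}=(1-z_n)\p_{z_j}$ and $|e^{i\mu w}|\le e^{-\mu|\zeta|^2}$.
\end{proof}

\subsection{From functions to vector fields}

Let $d\sigma$ be the normalized measure on $\Sp$ and $\mathcal C$ the Cauchy--Szeg\H o transform. For $g\in C(\Sp)$ define
\begin{equation}\label{field}
v^g(z)=\int_\Sp\frac{(\xi-z)\,g(\xi)}{(1-\langle z,\xi\rangle)^n}\,d\sigma(\xi).
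\end{equation}
Regarded as a vector field, it acts on affine functions by $v^g\ell=\mathcal C[\ell g]-\ell\,\mathcal C[g]$. In this subsection $P$ and $Q$ are holomorphic polynomials.

\begin{proposition}\label{comm}
Let $f,g\in C(\Sp)$.
\begin{enumerate}
\item[(a)] The field $v^g$ is bounded and holomorphic, and $\operatorname{div}v^g=0$.
\item[(b)] If $v^{Pf}=0$ for all $P$, then $f\in A$.
\item[(c)] If $g\in\E(V)$, then $v^g\in\X(V)$ and $v^g=0$ on $V\cap\B$.
\item[(d)] If $c^\perp=\{z_1=0\}$ and every $v^{Pf}$ is tangent to $c^\perp$, then $f\in\E(c)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $|\xi-z|^2\le2|1-\langle z,\xi\rangle|$, and $\int|1-\langle z,\xi\rangle|^{1/2-n}d\sigma$ is bounded in $z$ \cite[1.4.10]{R}. The divergence of the kernel is
$$-n(1-\langle z,\xi\rangle)^{-n}+n\langle\xi-z,\xi\rangle(1-\langle z,\xi\rangle)^{-n-1}=0 .$$

(b) The hypothesis says that $\mathcal C[z_jPf]=z_j\mathcal C[Pf]$, so $\mathcal C[Pf]=P\,\mathcal C[f]$ for all $P$. Regard $\mathcal C$ as the orthogonal projection of $L^2(\Sp)$ onto $H^2$ and put $h=f-\mathcal C[f]$. Then $\mathcal C[Ph]=0$, that is, $\int hP\bar Q\,d\sigma=0$ for all $P,Q$. Hence $h=0$ and $f\in H^2\cap C(\Sp)=A$.

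(c) Put $k_z(\xi)=(1-\langle\xi,z\rangle)^n$. The invariance of the Poisson--Szeg\H o integral \cite[3.3.8]{R} gives
$$\mathcal C[\ell g](z)=(1-|z|^2)^{-n}\int_\Sp(\ell g k_z)\circ\varphi_z\,d\sigma .$$
Let $a\in V$, $z\in a^\perp\cap\B$ and $\ell=\ell_a$. The point $b=\varphi_z(a)$ is orthogonal to $0$, so it lies at infinity. The integrand extends holomorphically to the parallel discs with direction $b$. It vanishes at their centres, which lie in $b^\perp=\varphi_z(a^\perp)$. Averaging over the boundary circles we get $\mathcal C[\ell_ag](z)=0$, that is, $v^g\ell_a(z)=0$.

If $a\in V\cap\B$, we argue in the same way with $z=a$, any $\ell$ vanishing at $a$, and the discs through $0$.

(d) Write $z=(z_1,z^*)$. Expanding $\mathcal C[\xi_1Pf](0,z^*)=0$ in powers of $z^*$, we find
$$\int_\Sp\xi_1^jf\,(\xi^*)^\alpha(\bar\xi^*)^\beta\,d\sigma=0\qquad(j\ge1,\ \text{all }\alpha,\beta).$$
The mean of $\xi_1^jf$ over the circle $\xi^*=\mathrm{const}$ is therefore a continuous function of $\xi^*$ orthogonal to all polynomials. So it vanishes for every $j\ge1$, which means that $f\in\E(c)$.
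\end{proof}

In particular (b) and (c) show that $V$ is testing whenever $\B\subset\hV$.

\begin{proposition}\label{notparallel}
If $V$ splits along $\Pi$ and is not testing, then some field in $\X(V)$ is not everywhere parallel to $v_\Pi$.
\end{proposition}

\begin{proof}
Take $f\in\E(V)\setminus A$. Suppose first that $\Pi=\{p\}\subset\Sp$. Choose $P$ with $v=v^{Pf}\ne0$; then $v\in\X(V)$. If $v=\phi v_\Pi$, then $\operatorname{div}v=0$ reads $v_\Pi\phi+n\phi=0$. Hence $v(p+t(z-p))=t^{1-n}v(z)$ for $0<t\le1$, which contradicts boundedness.

Now let $\Pi=\{z''=0\}$. We may assume that $f$ has a weight $m$, and we claim that $m\ge0$ can be arranged. If $m<0$, consider $z_n^{-m}f\in\E(V)$, which has weight $0$. If it were in $A$, it would be a holomorphic function of $z'$ alone vanishing on $\Sp\cap\{z_n=0\}$. It would then be zero by the maximum principle, and so would $f$. Thus we may replace $f$ by it.

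Choose $P$ with $v=v^{Pf}\neq0$. For $j>k$ the function $\xi_jPf$ has only components of positive weight, so \eqref{field} gives $v_j=0$ on $\Pi\cap\B$. If $v=\phi v_\Pi$ off $\Pi$, then $v_\Pi\phi+(n-k)\phi=0$. Hence $v_j(z',tz'')=t^{1-(n-k)}v_j(z)$, and letting $t\to0$ we get $v=0$, a contradiction.
\end{proof}

\subsection{From vector fields to functions}

The next construction contains the type of example given in \cite{G12bis,G12,BP}.

\begin{proposition}\label{construct}
Let $V\cup\{c\}$ split along $\Pi$, where $c$ is exterior and $c^\perp\ne\Pi$. If some $v\in\X(V)$ is not tangent to $c^\perp$, there is $f\in\E(V)\setminus\E(c)$. It can be chosen of class $C^r$ for any given finite $r$. It can be chosen real analytic if $\Pi$ is a point of $\B$, and of class $G^s$ for any given $s>2$ if $\Pi$ is a point of $\Sp$.
\end{proposition}

\begin{proof}
\emph{Case 1: $\Pi=\{z''=0\}$.} After a unitary change of $z''$ we have $z_n\not\equiv0$ on $c^\perp$. Passing to a Fourier component, we may assume that $v$ is a polynomial in $z''$. By Cauchy's estimates its coefficients are holomorphic for $|z'|<1$, and each of their derivatives is bounded by a power of $(1-|z'|^2)^{-1}$. On $\Sp$ we have $1-|z'|^2=|z''|^2$. So for large $N\ge3$ the function
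$$f=z_n^N\,\frac{\langle v(z),z\rangle}{|z''|^2},\qquad f=0\ \text{ on }\Pi\cap\Sp,$$
is of class $C^r$. For $k=0$ it is a polynomial on $\Sp$.

Let $L\not\subset\Pi$ be a line which meets $\B$ and passes through $a\in\Pi\cup\Pi^\perp$. Then $|z'|<1$ on $(L\cap\oB)\setminus\{a\}$. Fix a vector $b$ representing a point of $(L\cap\Sp)\setminus\Pi$, and represent $z\in L\setminus\{a\}$ by $Z=b+ta$. On $L\cap\Sp$ the equation $[Z,Z]=0$ gives $\bar t=-\ell_b(z)/\ell_a(z)$. Moreover $\langle v,z\rangle=(v\ell_b+\bar t\,v\ell_a)/\bar Z_0$. With \eqref{const} we obtain
\begin{equation}\label{ext}
f=\frac{z_n^{N-1}Z_n}{|b''|^2}\Big(v\ell_b-\ell_b\,\frac{v\ell_a}{\ell_a}\Big)\qquad\text{on }(L\cap\Sp)\setminus\{a\}.
\end{equation}
Here $Z_n=b_n$ if $a\in\Pi$, and $Z_n=b_0z_n$ if $a\in\Pi^\perp$.

The only possible singularity of the right side on the closed disc is at the simple zero of $\ell_a|_L$. If $a\in\B$, this zero is outside the closed disc. If $a\in\Sp$, it is $a$ itself; then $z_n(a)=0$ and the right side tends to $0$ there. If $a$ is exterior and belongs to $V$, the zero is cancelled by $v\ell_a$. Hence $f\in\E(V)$.

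For $a=c$, choose $L$ through a point of $c^\perp\cap\B$ at which $z_n\cdot v\ell_c\ne0$. Since $\ell_b$ has no zeros in $\B$, \eqref{ext} has a pole at that point. So $f\notin\E(c)$.

\emph{Case 2: $\Pi=\{p\}$.} Lemma \ref{fourier} gives an entire field $u$, with $|u|\le Ce^{\mu|\zeta|^2}$ and $\mu>0$, which is tangent to $H_a$ for all $a\in V\setminus\{p\}$ and not to $H_c$. Put $\alpha=2/s<1$ and
$$f=\langle u(\zeta),\zeta\rangle\,e^{i\mu w}\exp\big(-(1-z_n)^{-\alpha}\big),\qquad f(p)=0 .$$
This function is continuous and lies in $\E(p)$. On a circle \eqref{rot} we have $\zeta=\zeta_0+\tau\lambda a'$ with $\zeta_0\in H_a$ and $\lambda\ne0$. Thus
$$\langle u,\zeta\rangle=\langle u,\zeta_0\rangle+\bar\lambda\,\tau^{-1}\,ul_a .$$
So $f$ extends to this disc if and only if $ul_a(\zeta_0)=0$. Every $\zeta_0\in H_a$ occurs, and therefore $f\in\E(V)\setminus\E(c)$.

To estimate the derivatives, regard $z$ and $\bar z$ as independent variables. Fix $z^0\in\Sp\setminus\{p\}$, put $\delta=|1-z_n^0|$, and consider the polydisc of radius $\kappa\delta^{2-\alpha}$ about $(z^0,\bar z^0)$. If $\kappa$ is small, then on this polydisc $1-z_n$ and $1-\bar z_n$ have modulus comparable to $\delta$, and
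$$\Re(1-z_n)^{-\alpha}\ge c_0\delta^{-\alpha},\qquad |\zeta|^2-\Im w=\frac{|z|^2-1}{|1-z_n|^2}\le C\kappa\delta^{-\alpha}.$$
The constants $c_0>0$ and $C$ do not depend on $\kappa$ or $z^0$. For small $\kappa$ it follows that $|f|\le C_1e^{-c_1\delta^{-\alpha}}$ on the polydisc. By Cauchy's estimates the derivatives of order $j$ at $z^0$ are at most
$$C_2^{j+1}\,j!\;\delta^{-(2-\alpha)j}e^{-c_1\delta^{-\alpha}}\le C_3^{j+1}\,j!^{2/\alpha},$$
and they tend to $0$ as $z^0\to p$. Hence $f\in G^s(\Sp)$.
\end{proof}

\begin{corollary}\label{splitcase}
If $V$ splits along $\Pi$, the following are equivalent: $V$ is not testing; some $v\in\X(V)$ is not everywhere parallel to $v_\Pi$; condition \textup{(ii)} holds. In that case $\E(V)\setminus A$ contains functions with the regularity stated in Proposition \ref{construct}.
\end{corollary}

\begin{proof}
The last two conditions are equivalent because $v_\Pi\in\X(V)$, and they follow from the first by Proposition \ref{notparallel}. Conversely, suppose that $v$ is not parallel to $v_\Pi$ at $z\in\B\setminus\Pi$. The hyperplanes $c^\perp\ni z$ with $c\in\Pi\cup\Pi^\perp$ intersect in the line through $z$ with direction $v_\Pi(z)$. So $v$ is not tangent to one of them. This one differs from $\Pi$, since it contains $z$, and Proposition \ref{construct} applies.
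\end{proof}

\section{Propagation to the core}\label{S3}

We use two theorems of Globevnik. Points at infinity can be moved into $\C^2$ by an automorphism, so we state them in $\PP^2$.

\begin{theorem}[Globevnik]\label{glob}
Let $n=2$, $a\ne b$ and $f\in\E(\{a,b\})$.
\begin{enumerate}
\item[(1)] \cite[Theorem 1.2]{G12} If $a\not\perp b$ and the line $L$ joining $a$ and $b$ meets $\B$, then $f\in\E(L\cap\B)$.
\item[(2)] \cite[Theorem 1.1]{G12bis} If $a,b\in\B$ and $f\in C^\infty(\Sp)$, then $f\in A$.
\end{enumerate}
\end{theorem}

Both statements hold for every $n$. For (1), restrict $f$ to the planes containing $L$. The extension of (2) is noted in \cite{G12}, and we recall why it holds. Take $a=0$ and $b$ on the $z_1$-axis, and let $f_m$ be the components of $f$ under $z\mapsto e^{i\theta}z$. They vanish for $m<0$. By (2), for $m\ge0$ the function $F_m(z)=|z|^mf_m(z/|z|)$ is a homogeneous holomorphic polynomial of degree $m$ on every plane containing the axis. So $F_m(1,\cdot)$ is smooth, and is a polynomial of degree at most $m$ on each line through $0\in\C^{n-1}$. By Forelli's theorem \cite[4.4.5]{R} it is holomorphic, hence a polynomial of degree at most $m$. Thus $F_m$ is a holomorphic polynomial, and $f\in A$ by Fej\'er's theorem.

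\begin{lemma}\label{join}
Let $\Pi$ be a subspace with $\emptyset\ne\Pi\cap\B\subset\hV$, and let $a\in\hV\setminus\Pi^\perp$. Then $\Pi'\cap\B\subset\hV$, where $\Pi'$ is the span of $\Pi$ and $a$.
\end{lemma}

\begin{proof}
Assume $a\notin\Pi$. The lines joining $a$ to the points of $(\Pi\cap\B)\setminus a^\perp$ sweep out a set with nonempty interior $O$ in $\Pi'\cap\B$. By Theorem \ref{glob}(1), $O\subset\hV$. Every point of $\Pi'\cap\B$ is on a line through two points of $O$, and two points of $\B$ are never orthogonal. So the same theorem applies again.
\end{proof}

\begin{lemma}\label{rigid}
Let $\Pi=\{z''=0\}$ with $1\le k<n$. If $g\in\E(\Pi\cap\B)$ has weight $0$ and vanishes on $\Pi\cap\Sp$, then $g=0$.
\end{lemma}

\begin{proof}
Fix a unit vector $e\in\C^{n-k}$ and put $\gamma(z')=g(z',\sqrt{1-|z'|^2}\,e)$ for $|z'|\le1$. Let $\Gamma$ be a circle in $\Pi\cap\B$ contained in a complex line, and let $h$ be its hyperbolic centre. Then $\varphi_h(z)=(\phi(z'),\lambda(z')z'')$ with $\lambda$ scalar, and $\Gamma=\{\phi(\tau x):|\tau|=1\}$ for some $x$.

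The points $\varphi_h(\tau x,\tau\sqrt{1-|x|^2}\,e)$, $|\tau|=1$, bound a disc through $h$. Since $g$ has weight $0$, its values at these points are $\gamma(\phi(\tau x))$. Hence $\gamma$ extends holomorphically from every such $\Gamma$. By Morera's theorem for circles, $\gamma$ is holomorphic on each complex line. It vanishes for $|z'|=1$, so $\gamma=0$.
\end{proof}

\begin{lemma}\label{elliptic}
Let $a_1,\dots,a_k$, $1\le k\le n$, be the points at infinity given by a basis of $\C^k\times\{0\}$, and let $f\in\E(\{a_1,\dots,a_k\})$. Then $\tau\mapsto f(\tau z',z'')$ extends holomorphically from $\p\D$ for every $z\in\Sp$.
\end{lemma}

\begin{proof}
Fix $z''$ with $|z''|<1$ and let $\Sigma$ be the sphere $|z'|^2=1-|z''|^2$. Regard the $a_j$ as unit vectors, put $x_j=\langle z',a_j\rangle$, and write $z'=\sum y_ja_j$. Consider the unitary maps $z'\mapsto z'+(\tau-1)x_ja_j$, $|\tau|=1$, whose orbits are the circles cut by the lines through $a_j$. Under them $x_j$ is multiplied by $\tau$, every $x_i$ is affine in $\tau$, $\bar y_i$ is constant for $i\ne j$, and $\bar y_j$ is affine in $1/\tau$.

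If $\alpha_j>\beta_j$, the monomial $x^\alpha\bar y^\beta$ thus becomes a polynomial in $\tau$ vanishing at $0$, and $\int_\Sigma fx^\alpha\bar y^\beta=0$. Such a $j$ exists whenever $|\alpha|>|\beta|$. So the negative Fourier components of $f|_\Sigma$ under $z'\mapsto e^{i\theta}z'$ are orthogonal to all polynomials, and they vanish.
\end{proof}

For $n=2$ the next lemma is the theorem of \cite{BP}. The proof given here is different.

\begin{lemma}\label{parabolic}
If the span of $V$ meets $\oB$ only at $p\in\Sp$, then $p\in\hV$.
\end{lemma}

\begin{proof}
We have $V\subset p^\perp$, and we may assume $p\notin V$. As $p$ is in the span, $1=\sum c_jl_{a_j}$ for finitely many $a_j\in V$. Taking a high power of this identity we obtain, for every $q$, holomorphic polynomials $Q_j$ with
\begin{equation}\label{unity}
1=\sum Q_j\,l_{a_j}^{\,q}.
\end{equation}

Let $f\in\E(V)$ and $\varepsilon,\mu>0$, and put $F=f\cdot(1-i\varepsilon w)^{-2}\in\E(V)$. Parametrize $\Sp\setminus\{p\}$ by $\zeta$ and $t=\Re w$. Lebesgue measure in $(\zeta,t)$ is invariant under $R_\tau$ for $|\tau|=1$, and
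$$|Fe^{i\mu w}|\le Ce^{-\mu|\zeta|^2}(1+\varepsilon^2t^2)^{-1}.$$
Let $P(\zeta,\bar\zeta)$ be a polynomial of degree less than $q$ in $\bar\zeta$. On the circles \eqref{rot} belonging to $a_j$, the function $Q_jl_{a_j}^{\,q}P$ is a polynomial in $\tau$ vanishing at $0$, and $Fe^{i\mu w}$ extends holomorphically. So their product has integral zero over $\Sp\setminus\{p\}$.

Summing over $j$ and using \eqref{unity}, we see that all the moments of
$$h(\zeta)=\int_\R(Fe^{i\mu w})(\zeta,t+i|\zeta|^2)\,dt$$
vanish. Since $h$ is continuous with Gaussian decay, its Fourier transform is entire, and $h=0$. This holds for all $\mu>0$, so $F(\zeta,\cdot)$ extends holomorphically to the half-plane $\Im w>|\zeta|^2$, continuously up to the boundary and at infinity. That is, $F\in\E(p)$. Letting $\varepsilon\to0$ in the moment conditions gives $f\in\E(p)$.
\end{proof}

\begin{proposition}\label{core}
For every $V$ we have $K\cap\oB\subset\hV$.
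\end{proposition}

\begin{proof}
If the span of $V$ is a hyperplane missing $\oB$, move its pole to $0$ and apply Lemma \ref{elliptic} with $k=n$. The tangent case is Lemma \ref{parabolic}. So assume that the span meets $\B$, and replace $V$ by the connected component which spans $K$.

\emph{Step 1: $\hV$ meets $K\cap\B$.} Let $F\subset V$ be a minimal finite set whose span $\Pi$ meets $\oB$. If $\Pi$ meets $\oB$ only at $p\in\Sp$, then $p\in\hV$ by Lemma \ref{parabolic}. Since $K$ meets $\B$, some $a\in V$ is not in $p^\perp$. The line through $a$ and $p$ meets $\B$, and Theorem \ref{glob}(1) applies. If $F$ is one point of $\B$, there is nothing to prove.

In the remaining case $F=\{a_0,\dots,a_k\}$ is independent, $k\ge1$, and we may take $\Pi=\{z''=0\}$. We allow $k=n$, in which case every function has weight $0$. The span $\Pi_j$ of $F\setminus\{a_j\}$ misses $\oB$, so $o_j=\Pi\cap\Pi_j^\perp$ is a point of $\B$. The $o_j$ form the basis dual to $F$, hence they span $\Pi$.

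We claim that a function $g\in\E(F)$ of weight $m\ge0$ lies in $\E(o_j)$ for every $j$. Since $\varphi_{o_j}$ commutes with $\rho_\theta$, we may assume $o_j=0$. Then $\Pi_j$ is the part of $\Pi$ at infinity, and $g(\tau z)=\tau^mg(\tau z',z'')$ extends holomorphically in $\tau$ by Lemma \ref{elliptic}. This proves the claim. By Lemma \ref{join}, applied to the set $\{o_0,\dots,o_k\}$, it follows that $g\in\E(\Pi\cap\B)$.

Now let $f\in\E(F)$. For $m<0$ we can apply this to $g=z_n^{-m}f_m$, and Lemma \ref{rigid} gives $f_m=0$. For $m\ge0$ we have $f_m\in\E(o_0)$. Hence $f\in\E(o_0)$, and $o_0\in\hV$.

\emph{Step 2.} Let $\Pi\subset K$ be a maximal subspace with $\emptyset\ne\Pi\cap\B\subset\hV$. By Lemma \ref{join}, $V\subset\Pi\cup\Pi^\perp$. The set $V$ is connected, and it is not contained in $\Pi^\perp$, which misses $\oB$. So $V\subset\Pi$ and $\Pi=K$. Since $\hV$ is closed, the proof is complete.
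\end{proof}

\section{Proof of the main theorem}\label{S4}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{splitcase} it is enough to show that a set which is not testing splits along an axis. If its span misses $\B$, then $V\subset c^\perp$ for some $c\in\oB$, and $\{c\}$ is such an axis. Otherwise $V\subset K\cup K^\perp$. If $K$ were $\PP^n$, Proposition \ref{core} would give $\B\subset\hV$, and $V$ would be testing by Proposition \ref{comm}. So $K$ is an axis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
\emph{Step 1: $\hV$ splits along an axis $\Pi$, which is $K$ when $K\neq\emptyset$.}

If $K=\emptyset$, we may assume $V\subset\{Z_0=Z_n=0\}$. The function $\bar z_n$ extends along a line only if $z_n$ is constant on it, and it belongs to $\E(V)$. Hence $\hV\subset\{Z_0=Z_n=0\}$. So $\hV$ misses $\oB$ and splits along $\Pi=\{0\}$.

Let $K=\{p\}\subset\Sp$. Suppose that $\hV$ contains a point outside $p^\perp$. By Proposition \ref{core} and Theorem \ref{glob}(1) it then contains two points of $\B$, so $V$ is testing for $C^\infty$ by Theorem \ref{glob}(2). This contradicts Corollary \ref{splitcase}.

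Let $K$ meet $\B$, and let $\Pi\supset K$ be a maximal subspace with $\Pi\cap\B\subset\hV$. It is proper because $V$ is not testing, and $\hV$ splits along it by Lemma \ref{join}. Suppose that $\Pi\ne K$. Choose coordinates $z=(x,y,z'')$ with $\Pi=\{z''=0\}$ and $K=\{y=0,\ z''=0\}$, and put
$$g=y_1\,\frac{|z''|^2}{|y|^2+|z''|^2},\qquad g=0\ \text{ on }K\cap\Sp .$$
This function is continuous. The set $V$ splits along both $K$ and $\Pi$. By \eqref{const} for these two axes, the quotient is constant on the circles cut by lines through points of $V$. So $g\in\E(V)\subset\E(\Pi\cap\B)$, contrary to Lemma \ref{rigid}. Thus $\Pi=K$.

Since $(K\cup K^\perp)\cap\oB=K\cap\oB$ for $K\neq\emptyset$, Step 1 and Proposition \ref{core} prove the first two assertions.

\emph{Step 2: exterior points.} Suppose that every field in $\X(V)$ is tangent to $c^\perp$. After an automorphism $c^\perp=\{z_1=0\}$, and $c\in\hV$ by Proposition \ref{comm}(c),(d).

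Suppose that $c^\perp=K$, say $K=\{z_n=0\}$, and let $f\in\E(V)\subset\E(K\cap\B)$. Lemma \ref{rigid}, applied to $z_n^{-m}f_m$, gives $f_m=0$ for $m<0$. This says that $f\in\E(c)$.

Conversely, let $c\in\hV$ and $c^\perp\ne K$. Then $V\cup\{c\}$ splits along the axis $\Pi$ of Step 1, and $c^\perp\ne\Pi$. By Proposition \ref{construct}, every field in $\X(V)$ is tangent to $c^\perp$.
\end{proof}

\section{Invariant hyperplanes}\label{S5}

The following lemma is in the spirit of Darboux's theory, in which many invariant hypersurfaces force first integrals; see \cite{Pe} for the algebraic setting. Let $\mathcal R$ denote either the ring of polynomials on $\C^d$ or the ring $\mathcal G$ on $\C^d$. Both are closed under differentiation and translation.

\begin{lemma}\label{darboux}
Let $\mathcal H$ be a family of affine hyperplanes in $\C^d$ and let $1\le r\le d$. The following are equivalent.
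\begin{enumerate}
\item[(a)] There are $r$ fields with coefficients in $\mathcal R$, independent at some point, which are tangent to every $H\in\mathcal H$.
\item[(b)] There are $g\in\mathcal R\setminus\{0\}$ and finitely many nonzero spaces $W_j$ of affine functions, with $\sum(\dim W_j-1)\le d-r$, such that every $H\in\mathcal H$ lies in $\{g=0\}$ or has an equation in some $W_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (b), and let $l_{j0},l_{j1},\dots$ be a basis of $W_j$. The equations $l_{j0}\cdot ul_{ji}=l_{ji}\cdot ul_{j0}$, $i\ge1$, are linear in $u$, and there are at most $d-r$ of them. So they have $r$ polynomial solutions which are independent at a generic point. Each solution satisfies $l_{j0}\cdot ul=l\cdot ul_{j0}$ for all $l\in W_j$. Multiplying the solutions by $g\prod_jl_{j0}$ gives (a).

Assume (a). Let $\mathcal M$ be the $\mathcal R$-module of fields tangent to all $H\in\mathcal H$. We may suppose that $r$ is its rank, and we put $m=d-r$. If $m=0$, take for $g$ the determinant of the $d$ fields. Let $m\ge1$.

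\emph{Step 1: $\mathcal M$ defines a foliation by affine subspaces.} Let $g\not\equiv0$ be an $r\times r$ minor of $r$ fields of $\mathcal M$. Reorder and translate the coordinates $(x,y)\in\C^r\times\C^m$ so that $g$ is the minor of the $x$-components and $g(0)\ne0$. By Cramer's rule $\mathcal M$ contains fields
$$u_i=gY_i,\qquad Y_i=\p_{x_i}+\sum_kb_{ik}\p_{y_k},\qquad 1\le i\le r.$$
Where $g\ne0$, every element of $\mathcal M$ is a combination of the $Y_i$.

Let $\nabla_uu'$ be the field obtained by applying $u$ to the coefficients of $u'$. For affine $l$ we have $(\nabla_uu')l=u(u'l)$, so $\mathcal M$ is closed under $\nabla$. It follows that $\nabla_{Y_i}Y_j$ is a combination of $Y_1,\dots,Y_r$. Its $x$-components vanish, so it is zero. Thus every $Y_j$ is constant along the integral curves of any constant combination of the $Y_i$, and these curves are straight.

For $t$ in a small ball about $0\in\C^m$ and $x\in\C^r$ put
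$$\Phi(x,t)=(0,t)+\sum x_iY_i(0,t).$$
Then $u_i\circ\Phi=(g\circ\Phi)\,Y_i(0,t)$ for small $x$, and hence for all $x$ by analytic continuation. Let $M(x,t)$ be the matrix of $t$-derivatives of the $y$-components of $\Phi$. The Jacobian of $\Phi$ is $J=\det M$. It is a polynomial in $x$ of degree at most $m$, and $J(0,t)=1$.

\emph{Step 2: finitely many classes.} Let $H=\{l=0\}\in\mathcal H$ with $g|_H\not\equiv0$. Write
$$l\circ\Phi=l(0,t)+\beta(t)\cdot x,\qquad\text{so that}\qquad(u_il)\circ\Phi=(g\circ\Phi)\,\beta_i(t).$$
Then $\beta(t)=0$ at the points of $\Phi^{-1}(H)$ where $g\circ\Phi\ne0$. Such points are dense in $\Phi^{-1}(H)\cap\{J\ne0\}$, so $\beta(t)=0$ on all of this set.

This has two consequences. First, $l(0,t)\not\equiv0$, for otherwise $\beta\equiv0$ and $l\circ\Phi\equiv0$. So $\gamma=\beta/l(0,\cdot)$ is meromorphic. Second, for generic $t$ the function $1+\gamma(t)\cdot x$ is constant or divides $J(\cdot,t)$, because its zeros are zeros of $J(\cdot,t)$. Any finite number of distinct maps $\gamma$ take distinct values at a generic $t$. Hence at most $m+1$ maps $\gamma_j$ occur as $H$ varies. Let $W_j$ be the linear space of affine functions $l$ with
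\begin{equation}\label{class}
l\circ\Phi=l(0,t)\,(1+\gamma_j(t)\cdot x).
\end{equation}
Every $H\in\mathcal H$ on which $g\not\equiv0$ has an equation in some $W_j$.

\emph{Step 3: the dimensions.} Fix $(x,t)$ such that the $\gamma_j$ are holomorphic at $t$ and the numbers $\gamma_j(t)\cdot x$ are distinct. The space $W_j'=\{l\in W_j:l(0,t)=0\}$ has dimension at least $\dim W_j-1$. For $l\in W_j'$, differentiating \eqref{class} in $t$ gives
$$d_yl\cdot M=(1+\gamma_j(t)\cdot x)\,d_yl .$$
The map $l\mapsto d_yl$ is injective on $W_j'$: if $d_yl=0$, then $l(0,\cdot)\equiv0$, and $l=0$ by \eqref{class}. So the $W_j'$ embed in distinct eigenspaces of an $m\times m$ matrix. Therefore $\sum(\dim W_j-1)\le m$.
\end{proof}

\begin{lemma}\label{thin}
A set $T\subset p^\perp\setminus\{p\}$ is thin if and only if some $g\in\mathcal G\setminus\{0\}$ vanishes on all $H_a$, $a\in T$.
\end{lemma}

\begin{proof}
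For a finite point $a=(a',1)$ we have $H_a=\{\langle\zeta,a'\rangle=1\}$, at distance $1/|a'|=(|a|^2-1)^{-1/2}$ from $0$. For $a$ at infinity $H_a$ contains $0$. So $T$ is thin if and only if the number $N(t)$ of hyperplanes $H_a$ meeting the ball $\{|\zeta|<t\}$ is $O(t^2)$ as $t\to\infty$.

Let $T$ be thin. Its finitely many points at infinity are dealt with by linear factors, so assume that there are none. Then $N(t)\le Ct^2$ for all $t>0$. The product $g=\prod_a(1-\langle\zeta,a'\rangle^3)$ converges, and for $|\zeta|=\rho$
$$\log|g|\le\sum_a\log(1+\rho^3|a'|^3)=\int_0^\infty\frac{3\rho^3N(t)\,dt}{t(t^3+\rho^3)}\le C'\rho^2 .$$

Conversely, let $g$ vanish on $N$ of these hyperplanes, all meeting $\{|\zeta|<t\}$, where $t\ge1$. Normalize $|a'|=1$. The mean of $\log|l_a|$ is at most $\log2t$ on the sphere of radius $t$. On the sphere of radius $\Lambda t$ it is at least the mean of $\log|\langle\zeta,a'\rangle|$, which is $\log\Lambda t-c_n$. Fix $\Lambda>1$ so that the second bound exceeds the first by at least $1$.

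Let $m(t)$ be the spherical mean of $\log|g|$. Since $\log|g/\prod l_a|$ is subharmonic,
$$N\le m(\Lambda t)-m(t)\le m(\Lambda t)-m(1)=O(t^2).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
We have $V\subset c^\perp$ with $c\in\oB$, so $V$ splits along $\{c\}$. The subspaces in the statement may be taken inside $c^\perp$.

If $c\in\B$, the thin subsets of $c^\perp$ are the finite ones, so we may assume $c=0$. The hyperplanes $a^\perp$ are then linear. Passing to homogeneous components, we see that (ii) holds if and only if two polynomial fields, independent at some point, are tangent to all of them. Apply Lemma \ref{darboux} to polynomials with $d=n$ and $r=2$. A nonzero polynomial vanishes on only finitely many hyperplanes, and each $W_j$ may be replaced by the space of linear forms it contains. So condition (b) of the lemma is the stated one.

If $c\in\Sp$, a rotation gives $c=p$. By Corollary \ref{splitcase} and Lemma \ref{fourier}, $V$ fails to be testing if and only if a nonzero field with coefficients in $\mathcal G$ is tangent to $H_a$ for all $a\in V\setminus\{p\}$. Apply Lemma \ref{darboux} with $d=n-1$ and $r=1$, and then Lemma \ref{thin}.
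\end{proof}

\begin{remark}\label{conic}
No such linear description holds in a hyperplane which meets $\B$. For $n=3$, the poles of the planes $z_2=t+t^2z_1/8$, $|t|<1/2$, form an open piece of a smooth conic in $\{Z_3=0\}$. The small root $t(z)$ of this equation is holomorphic near $\oB$, and the fields $\p_{z_3}$ and $\p_{z_1}+\frac18t(z)^2\p_{z_2}$ are tangent to all these planes. So the piece of conic is not testing. By Theorem \ref{density}, a piece of a smooth conic in a plane missing $\B$ is testing.
\end{remark}

\section{End of the proofs}\label{S6}

It remains to show that Gevrey order two is enough. The first step below is the argument used by Baracco \cite{B12} for real analytic functions. The last is the classical uniqueness argument of Watson for asymptotic series.

\begin{proposition}\label{gevrey}
Let $p\in\Sp$. If $f\in\E(p)$ is of class $G^2$ in a neighbourhood of $p$, then $f\in A$.
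\end{proposition}

\begin{proof}
Use the projective coordinates $\omega=-1/w$, $x=\zeta\omega$. In them $p=0$ and the sphere is $\Im\omega=|x|^2$. For $\zeta\ne0$ the line $x=\zeta\omega$ cuts the disc $D_\zeta=\{\Im\omega>|\zeta|^2|\omega|^2\}$.

\emph{Step 1: the Taylor series is holomorphic.} Write the Taylor series of $f$ at $p$ in terms of $x$, $\bar x$ and $\omega$. Split it into polynomials $h_m$ which are homogeneous of degree $m$ under the dilations $(tx,t^2\omega)$. Suppose that $h_j$ does not involve $\bar x$ for $j<m$. The dilations permute the lines through $p$, and on each circle $\p D_\zeta$
$$h_m=\lim_{t\to0}\ t^{-m}\Big(f-\sum_{j<m}h_j\Big)(tx,t^2\omega)$$
uniformly. So $h_m$ extends holomorphically to each $D_\zeta$.

Write $h_m=\sum c_\beta(x,\omega)\bar x^\beta$, and suppose that its degree in $\bar x$ is $q\ge1$. On $\p D_\zeta$ we have $\bar x=\bar\zeta\omega/(1+2i|\zeta|^2\omega)$, which has a pole at the centre $\omega_0=i/(2|\zeta|^2)$. The pole of order $q$ must cancel, so $\sum_{|\beta|=q}c_\beta(\zeta\omega_0,\omega_0)\bar\zeta^\beta=0$. The point $x=\zeta\omega_0$ is an arbitrary nonzero vector, and $\omega_0=2i|x|^2$. Hence
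$$\sum_{|\beta|=q}c_\beta(x,2i|x|^2)\,\bar x^\beta\equiv0 .$$
The terms containing $\omega^j$ contribute in degree $q+j$ in $\bar x$, so they vanish separately for each $j$. Thus $c_\beta=0$ for $|\beta|=q$, a contradiction. By induction no $h_m$ involves $\bar x$.

\emph{Step 2: remainder estimates.} Let $F(\zeta,\omega)$ be the extension of $f$ along the lines through $p$. It is bounded, and it is continuous in $\B$ by Cauchy's formula. By Step 1, the Taylor series of $F(\zeta,\cdot)|_{\p D_\zeta}$ at $0$ is $\sum P_j(\zeta)\omega^j$, with holomorphic polynomials $P_j$.

Let $\zeta$ vary in a compact subset of $\C^{n-1}\setminus\{0\}$. On an arc $|\omega|\le\varepsilon$ of $\p D_\zeta$, the derivative of order $j$ with respect to $\omega$ along the arc is at most $C^{j+1}j!^2$, uniformly in $\zeta$. So $|P_j|\le C^{j+1}j!$, and Taylor's formula along the arc gives
\begin{equation}\label{remainder}
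\Big|F(\zeta,\omega)-\sum_{j<N}P_j(\zeta)\omega^j\Big|\le C_1^{N+1}N!\,|\omega|^N\qquad(N\ge0).
\end{equation}
On the rest of the circle $|\omega|\ge\varepsilon$, so \eqref{remainder} holds there too after enlarging $C_1$.

The remainder divided by $\omega^N$ is a holomorphic function of $w=-1/\omega$, of polynomial growth in the half-plane $\Im w>|\zeta|^2$. By the Phragm\'en--Lindel\"of principle, \eqref{remainder} holds throughout $D_\zeta$.

\emph{Step 3: holomorphy in $\zeta$.} Let $\chi$ be a test function supported in $0<|\zeta|<\rho$. The function
$$G(w)=\int F(\zeta,-1/w)\,\frac{\p\chi}{\p\bar\zeta_j}(\zeta)\,dm(\zeta),$$
where $dm$ is Lebesgue measure, is bounded and holomorphic for $\Im w>\rho^2$. The holomorphic polynomials in \eqref{remainder} do not contribute to this integral. So $|G(w)|\le C_2^{N+1}N!\,|w|^{-N}$ for all $N$, whence $|G(w)|\le C_3e^{-c|w|}$ with $c>0$. A nonzero bounded holomorphic function on a half-plane has a convergent logarithmic integral on lines parallel to the boundary. Therefore $G=0$.

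Every point of $\B$ satisfies $|\zeta|^2<\rho^2<\Im w$ for some $\rho$. So $F$ is holomorphic off the line $\zeta=0$, and by continuity in all of $\B$. It is bounded, and its boundary values on $\Sp\setminus\{p\}$ are those of $f$. Hence $f\in H^\infty\cap C(\Sp)=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regularity}]
The set $V$ splits along an axis, which can be taken to be a point of $\B$ in case (a) and the point $K$ in case (b). So all the negative statements follow from Corollary \ref{splitcase}. The positive statement in (b) follows from Propositions \ref{core} and \ref{gevrey}. In case (c), $\hV$ contains two points of $\B$ by Proposition \ref{core}, and Theorem \ref{glob}(2) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tangentline}]
On the tangent line $|a|^2=1+|a-p|^2$, so the first assertion is Theorem \ref{density} for $n=2$. Suppose that $V$ is thin. Its core is $\{p\}$, so Theorem \ref{regularity}(b) applies, and $V\cup\{p\}\subset\hV\subset p^\perp$ by Theorem \ref{hull}.

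Let $c\in p^\perp$ be outside $V\cup\{p\}$. Take $g$ from Lemma \ref{thin} for $V\setminus\{p\}$, and divide it by a power of $l_c$ so that it does not vanish at the point $H_c$. For large $\mu$ the field $e^{i\mu w}g(\zeta)\p_\zeta$ is in $\X(V)$ and is not tangent to $c^\perp$. Thus $c\notin\hV$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{plane}]
In $\PP^2$, condition (i) says that $V\subset L\cup L^\perp$ for some line $L$. A point of $\oB$ imposes no condition on $\X(V)$. So if $L$ misses $\B$, Theorems \ref{main} and \ref{density} give (a) and (b).

Let $L=\{z_2=0\}$. The polar of $(t,0)$ is $\{z_1=1/\bar t\}$. If (ii) holds, some $v\in\X(V)$ has $v_1\not\equiv0$. A nonzero Taylor coefficient of $v_1$ with respect to $z_2$ is a function $g$ as in (c), by Cauchy's estimates. Conversely, given such a $g$, with $N$ an integer, the fields $z_2^{2N}g(z_1)\p_{z_1}$ and $z_2\p_{z_2}$ belong to $\X(V)$ and are independent at a generic point.
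\end{proof}

\end{document}
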